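\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\n}{\natural}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Additive Poisson structures]{Additive Poisson Structures, Derived Representation Schemes and Polynomial Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An $H_0$-Poisson structure on an associative algebra $A$ is a Lie bracket on $A_\n=A/[A,A]$ whose adjoint operators are induced by derivations of $A$. Crawley-Boevey \cite{CB} introduced this notion and showed that it gives a Poisson bracket on $\Rep_V(A)/\!/\GL(V)$ for every finite-dimensional vector space $V$. Berest, Chen, Eshmatov and Ramadoss \cite{BCER} extended his theorem to derived representation schemes. Both papers propose their definition as the weakest one with this property, and \cite[Section~3.3]{BCER} formulates a conjecture meant to make the claim precise. In this paper we prove a converse of the main theorem of \cite{BCER} and determine what the weakest structure is.

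We begin by recalling that theorem. Let $k$ be a field of characteristic zero and let $R\to A$ be an almost free DG resolution. The DG scheme of representations of $R$ in $V$ has a commutative DG algebra of functions $R_V$, whose homology is the representation homology $\rH_\bullet(A,V)$ of \cite{BKR}. Characters give a map of complexes $\Tr_V:R_\n\to R_V^{\GL}$. Up to the contribution of the ground field, $\rH_\bullet(R_\n)$ is the cyclic homology of $A$, and we refer to it by that name. An \emph{NC Poisson structure} on $R$ is a DG Lie bracket $[-,-]$ on $R_\n$ such that every $[\alpha,-]$ is induced by a derivation of $R$. The resulting bracket on cyclic homology is called a \emph{derived Poisson structure} on $A$.

\begin{theorem}[\cite{BCER}, Theorems 2 and 10]\label{old}
An NC Poisson structure on $R$ determines, for each $V$, a unique DG Poisson bracket on $R_V^{\GL}$ such that
\begin{equation}\label{main}
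\{\Tr_V\alpha,\Tr_V\beta\}=\Tr_V[\alpha,\beta].
\end{equation}
It therefore gives a graded Poisson bracket on $\rH_\bullet(A,V)^{\GL}$ for which the trace map on cyclic homology is a map of Lie algebras.
\end{theorem}

The brackets in Theorem~\ref{old} have a property which does not mention traces: the direct sum maps
\[
R_{V\oplus W}^{\GL}\longrightarrow R_V^{\GL}\otimes R_W^{\GL}
\]
are Poisson. We call a family of DG Poisson brackets on the algebras $R_V^{\GL}$ \emph{additive} if it has this property. Let $\hR$ be the completion of $R$ with respect to the ideals of polynomial identities of $n\times n$ matrices, and let $\hR_\n$ be the corresponding completion of $R_\n$. A \emph{complete NC Poisson structure} on $R$ is a DG Lie bracket on $\hR_\n$ whose adjoint operators are induced by derivations $R\to\hR$. Our main result is the following.

\begin{theorem}\label{intro}
Let $A$ be any algebra with $\dim_kA\ge2$, and let $R$ be any almost free resolution of $A$.

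$(a)$ Formula \eqref{main} defines a bijection between complete NC Poisson structures on $R$ and additive families of DG Poisson brackets on the algebras $R_V^{\GL}$.

$(b)$ Suppose that $R\ne A$, which is automatic unless $A$ is free. A bracket on $R_\n$ is an NC Poisson structure if and only if, for infinitely many values of $\dim V$, there is a DG Poisson bracket on $R_V^{\GL}$ satisfying \eqref{main}.
\end{theorem}

Part $(b)$ says that the hypothesis of Theorem~\ref{old} is necessary as well as sufficient. Part $(a)$ extends Theorem~\ref{old} to a strictly larger class of structures (see Section~\ref{excomp}) and shows that this class accounts for all additive families. We assume no finite generation, no bound on the degrees of the brackets, and no extension of the brackets from $R_V^{\GL}$ to $R_V$. We will deduce Theorem~\ref{intro} from a statement about DG algebras, Theorem~\ref{dg}, which also holds for shifted brackets and for $P_\infty$-structures.

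One case is left out of $(b)$, namely a free algebra taken as its own resolution. In rank at least two we prove $(b)$ there for brackets whose adjoint operators raise the length of words by bounded amounts. We do not know whether this bound can be dropped.

One would like to pass to homology in Theorem~\ref{intro}. This is impossible: on homology, both uniqueness and the converse fail.

\begin{theorem}\label{neg}
$(a)$ The algebra $A=k\langle a_1,a_2,b_1,b_2\rangle/(a_ib_j)$ has a resolution with an NC Poisson structure which induces the zero bracket on cyclic homology and a nonzero bracket on $\rH_\bullet(A,V)^{\GL}$ for every $V\neq0$.

$(b)$ There are a quadratic algebra $A$, a graded Lie bracket on its cyclic homology, and an additive family of graded Poisson brackets on the algebras $\rH_\bullet(A,V)^{\GL}$ satisfying \eqref{main}, which come from no NC Poisson structure on any almost free resolution of $A$.
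\end{theorem}

Theorem~2 of \cite{BCER} asserts that the bracket on $\rH_\bullet(A,V)^{\GL}$ is uniquely determined by the bracket on cyclic homology. Part $(a)$ is a counterexample, which is why Theorem~\ref{old} states uniqueness only on chains. (That traces need not generate $\rH_\bullet(A,V)^{\GL}$ was observed in \cite{BR}.) We also disprove the two expectations of \cite[Section~3.3]{BCER}, that NC Poisson algebras form a model category and that their homotopy category is a certain homotopy fibre product. Corollary~\ref{cart} is a valid replacement for the second one.

Later work has strengthened Theorem~\ref{old} in the forward direction. Yeung \cite{Y} and Pridham \cite{Pr} obtain shifted Poisson structures on derived moduli stacks from pre-Calabi--Yau and shifted double Poisson structures. The closest converse known to us is due to Safonkin \cite{S1} (see also \cite{S2}). He shows that invariant Poisson brackets on the whole schemes $\Rep_V(A)$, depending on $\dim V$ in a controlled way, come from the wheeled Poisson brackets of Ginzburg and Schedler \cite{GS}. There the brackets of matrix entries are given. Here only the brackets of invariant functions are given, and the problem is to recover derivations of $R$ from them.

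The forward half of Theorem~\ref{intro} follows the argument of \cite{CB,BCER}. The converse uses the invariant theory of Procesi and Razmyslov \cite{P,Ra} and a lifting lemma for vector fields. For finitely many even variables this lemma is an instance of the lifting theorems of Schwarz \cite{Sch}; we prove the graded version using the Azumaya structure found by Artin \cite{Ar}. These tools treat one homogeneous component at a time. Lemmas~\ref{normal} and~\ref{test} control the sum of all the components. For an ungraded free algebra of finite rank, $\hR$ is the algebra of locally polynomial noncommutative functions of \cite{KV}, and the block triangular substitution in Lemma~\ref{normal} is borrowed from that theory.

Section~\ref{S2} collects the facts on traces that we need and defines the completion. Section~\ref{S3} contains the main theorem and its proof. Section~\ref{S4} treats $P_\infty$-structures. Section~\ref{S5} gives examples, proves Theorem~\ref{neg} and discusses the conjectures of \cite{BCER}.

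\section{Representation algebras and trace maps}\label{S2}

\subsection{Generic matrices}
Algebras are unital, differentials have degree $-1$, and the Koszul sign rule is used. Elements and maps are homogeneous for the homological degree $|\cdot|$. A DG algebra $R$ is \emph{almost free} if, as a graded algebra, it is the free algebra $k\langle X\rangle$ on a set $X$, possibly infinite, of generators of degree $\ge0$. Fix such an $R$.

The length of words gives a second grading, the \emph{weight}, which the differential need not preserve. Let $\bar R$ and $\bar R_\n$ be the parts of positive weight, and let $\cS=\bL(\bar R_\n)$ be the graded symmetric algebra. The space $R_\n$ has a basis formed by the cyclic words which no rotation takes to their own negatives. This includes all aperiodic cyclic words.

For $V=k^n$ write $\cO_n=R_V$ and $\cI_n=R_V^{\GL}$. The algebra $\cO_n$ is free graded commutative on variables $z_{ij}$, for $z\in X$ and $1\le i,j\le n$, of degree $|z|$ and weight $1$. The universal representation $\pi_n:R\to M_n(\cO_n)$ sends $z$ to $(z_{ij})$, and $\Tr_n=\tr\circ\pi_n$. We extend $\Tr_n$ multiplicatively to $\cS$, and we extend $\pi_n$ to $\cS\otimes R$ by $f\otimes a\mapsto\Tr_n(f)\pi_n(a)$.

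\begin{lemma}[\cite{P,Ra}; cf.\ \cite{BR}]\label{fft}
{\rm(i)} The map $\Tr_n:\cS\to\cI_n$ is surjective, and it is bijective in weights $\le n$.

{\rm(ii)} The map $\pi_n:\cS\otimes R\to M_n(\cO_n)^{\GL}$ is surjective.

{\rm(iii)} If $X$ is finite, then $\cI_n$ is generated by the traces of finitely many words.
\end{lemma}

\begin{proof}
The usual proofs apply in the graded case. The weight $m$ part of $\cO_n$ is $((kX)^{\otimes m}\otimes(M_n(k)^*)^{\otimes m})_{S_m}$. By Schur--Weyl duality, $k[S_m]$ maps onto the invariants of $(M_n(k)^*)^{\otimes m}$, bijectively if $m\le n$. Decomposition into cycles identifies $((kX)^{\otimes m}\otimes k[S_m])_{S_m}$ with the weight $m$ part of $\cS$. This gives (i). For (ii), adjoin a generator $e$ of degree $0$ and apply (i) to $\tr(M\pi_n(e))$, where $M$ is an invariant matrix. Part (iii) follows from (i) and Hilbert's argument with the Reynolds operator, since $\cO_n$ is then noetherian.
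\end{proof}

\subsection{Completion}
Put $J_n=\ker(\pi_n|_R)$ and $K_n=\ker(\Tr_n|_{R_\n})$. These subcomplexes are graded by weight. Bordering matrices by zeros shows that they decrease with $n$. Both vanish in weights $m<n$. For $K_n$ this follows from Lemma~\ref{fft}(i) and $\Tr_n1=n$. For $J_n$, the coefficient of a word $z^1\cdots z^m$ in $a$ is the coefficient of $z^1_{12}z^2_{23}\cdots z^m_{m,m+1}$ in $\pi_n(a)_{1,m+1}$. Define, degree by degree,
\[
\hR=\varprojlim R/J_n,\qquad \hR_\n=\varprojlim R_\n/K_n .
\]
Thus an element of $\hR$ is a series $\sum_m a_m$, with $a_m\in R$ of weight $m$ and of one fixed degree, such that each $\pi_n$ kills all but finitely many terms. The same description holds for $\hR_\n$, with $\Tr_n$ in place of $\pi_n$. The maps $\pi_n$ and $\Tr_n$ extend to the completions, and an element of $\hR_\n$ is determined by its images under any infinite set of the maps $\Tr_n$.

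A derivation $\delta:R\to\hR$ defines a derivation $\delta_*$ of $\cO_n$ by $\delta_*(z_{ij})=\pi_n(\delta z)_{ij}$, and
\begin{equation}\label{ind}
\delta_*(\Tr_n\alpha)=\Tr_n(\delta\alpha)
\end{equation}
for $\alpha\in R_\n$. Hence $\delta_*$ preserves $\cI_n$, and $\delta$ acts on every $R_\n/K_n$. So $\delta$ acts on $\hR_\n$, and \eqref{ind} holds there as well.

\subsection{Direct sums}
Restriction to block diagonal matrices gives maps of DG algebras $\Delta:\cI_{n+n'}\to\cI_n\otimes\cI_{n'}$. A sequence of elements $f_n\in\cI_n$, $n\ge1$, of the same degree is \emph{additive} if $\Delta f_{n+n'}=f_n\otimes1+1\otimes f_{n'}$ for all $n,n'$.

\begin{lemma}\label{prim}
The map $\gamma\mapsto(\Tr_n\gamma)_n$ is a bijection from $\hR_\n$ to the additive sequences.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. The weight components of an additive sequence are additive, and each $f_n$ has finitely many of them. It is therefore enough to show that an additive sequence of pure weight $m$ comes from $R_\n$. If $m=0$, then $f_n=nf_1$ is the trace of a scalar.

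Let $m>0$. Setting the last row and column of the generic matrices to zero takes $f_{n+1}$ to $f_n$, and takes $\Tr_{n+1}F$ to $\Tr_nF$ for $F\in\cS$. By Lemma~\ref{fft}(i), there is a single $F\in\cS$ of weight $m$ with $f_n=\Tr_nF$ for all $n$. Since $\Tr_m\otimes\Tr_m$ is injective in total weight $m$, additivity shows that $F$ is primitive in the Hopf algebra $\bL(\bar R_\n)$. Hence $F\in\bar R_\n$.
\end{proof}

\section{NC Poisson structures and additive families}\label{S3}

In this section we prove the DG form of Theorem~\ref{intro}. Most of the work concerns a single linear operator on $R_\n$, and the result of that work is Proposition~\ref{key}.

\subsection{Definitions}
NC Poisson structures, complete NC Poisson structures and additive families are defined for any almost free $R$ as in the Introduction. The tensor product $\cI_n\otimes\cI_{n'}$ carries the bracket in which the two factors commute. In \cite{BCER} the adjoint action is required to factor through the quotient of $\Der(R)$ by the derivations with image in $[R,R]$. That quotient acts faithfully on $R_\n$, so the two definitions agree.

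A bilinear operation of degree $0$ on $R_\n$ \emph{descends to $\cI_n$} if some DG Poisson bracket on $\cI_n$ satisfies \eqref{main}. Such a bracket is unique by Lemma~\ref{fft}(i).

\subsection{The main theorem}

\begin{theorem}\label{dg}
Let $R$ be an almost free DG algebra with at least two generators of even degree.

$(a)$ Formula \eqref{main} defines a bijection between complete NC Poisson structures on $R$ and additive families of DG Poisson brackets on the algebras $\cI_n$.

$(b)$ Let $[-,-]$ be an operation on $R_\n$ which descends to $\cI_n$ for infinitely many $n$. Then it descends for all $n$ and extends to a unique complete NC Poisson structure. It is an NC Poisson structure if $R$ has a generator of positive degree, or if each $[\alpha,-]$ raises weight by a bounded amount.
\end{theorem}

Fix two even generators $x,y\in X$. The theorem will follow from the next statement, in which the differential plays no role.

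\begin{proposition}\label{key}
Let $D:R_\n\to\hR_\n$ be a linear map. Suppose that, for every $n$ in an infinite set $N$, there is a derivation $\xi_n$ of $\cI_n$ with $\xi_n\Tr_n=\Tr_nD$. Then $D$ is induced by a derivation $\delta:R\to\hR$.

Suppose further that $D(R_\n)\subset R_\n$, and either that $R$ has a generator of positive degree or that $D$ raises weight by a bounded amount. Then $\delta$ can be chosen with values in $R$.
\end{proposition}

We prove three lemmas in Sections~\ref{sl}--\ref{st}, then the proposition, and then the theorem.

\subsubsection{Lifting vector fields}\label{sl}
Derivations with values in matrices are understood to be along $\pi_n$.

\begin{lemma}\label{lift}
Let $n\ge4$.

{\rm(i)} For every derivation $\xi$ of $\cI_n$ of weight $w$, there is a derivation $\eta:R\to M_n(\cO_n)^{\GL}$ of the same degree and weight with $\tr\,\eta(a)=\xi(\Tr_na)$ for all $a$.

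{\rm(ii)} Let $Y\subset X$ contain $x$ and $y$. A derivation $\eta:k\langle Y\rangle\to M_n(\cO_n)^{\GL}$ with $\tr\circ\eta=0$ equals $[C,\pi_n(-)]$ for some $C\in M_n(\cO_n)^{\GL}$.

{\rm(iii)} A derivation of $\cI_n$ which kills the traces of all words of length $\ge2$ is zero.
\end{lemma}

\begin{proof}
The algebra $\cO_n$ is a free module over the polynomial ring $P=k[x_{ij},y_{ij}]$. For words $u_1,\dots,u_{n^2}$ of length $\ge2$ in $x,y$, put
\[
G=(\Tr_n(u_iu_j)),\qquad g=\det G\in P.
\]
Let $U\subset\mathrm{Spec}\,P$ be the union of all the open sets $\{g\neq0\}$. If two matrices generate $M_n(\bar k)$, the words of length $\ge2$ in them span a nonzero ideal, hence all of $M_n(\bar k)$. Such a pair therefore lies in $U$. By Burnside's theorem, a pair outside $U$ has a common invariant subspace of some dimension $0<r<n$. These pairs have codimension at least $2r(n-r)-r(n-r)\ge3$. Consequently, for every free $P$-module $F$,
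\begin{equation}\label{hart}
H^0(U,\widetilde F)=F,\qquad H^1(U,\widetilde F)=0 .
\end{equation}
Cover $U$ by finitely many nonempty sets $\{g\ne0\}$. If $B$ is a localization of $\cO_n$ in which $g$ is invertible, the matrices $e_j=\pi_n(u_j)$ form a basis of $M_n(B)$, and
\begin{equation}\label{gram}
\pi_n(a)=\sum_{i,j}\Tr_n(au_i)\,(G^{-1})_{ij}\,e_j\qquad(a\in R).
\end{equation}
Taking traces shows that $g\,\Tr_na$, like $g$, is a polynomial in traces of words of length $\ge2$. Since $g$ is not a zero divisor, this proves (iii).

\emph{Local uniqueness.} Let $\eta:k\langle Y\rangle\to M_n(B)$ be a derivation with $\tr\circ\eta=0$. Adjoin a variable $\eps$ of degree $-|\eta|$ with $\eps^2=0$. The homomorphism $\pi'=\pi_n+\eps\eta$ has the same traces as $\pi_n$. So \eqref{gram} holds for $\pi'$ with the same coefficients and with $\pi'(u_j)$ in place of $e_j$. The $B[\eps]$-linear map $e_j\mapsto\pi'(u_j)$ therefore takes $\pi_n(a)$ to $\pi'(a)$ for all $a\in k\langle Y\rangle$. Taking $a=u_iu_j$, we see that this map is multiplicative. It thus has the form $1+\eps\partial$, where $\partial$ is a $B$-linear derivation of $M_n(B)$. Such a derivation is $[C,-]$ for a unique traceless $C$. Hence $\eta=[C,\pi_n(-)]$ for a unique traceless $C\in M_n(B)$.

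In the situation of (ii), these local matrices agree on overlaps. By \eqref{hart} they come from some $C\in M_n(\cO_n)$. Applying the Reynolds operator to $C$ proves (ii).

\emph{Local existence.} Put $B=\cO_n[g^{-1}]$ and $T=\cI_n[g^{-1}]$. By \eqref{gram}, $E=\bigoplus_jTe_j$ is a $T$-subalgebra of $M_n(B)$ containing $\pi_n(R)$, and $B\otimes_TE=M_n(B)$. Let $|\eps|=-|\xi|$. Change the base along the homomorphism $\phi=1+\eps\xi:T\to B[\eps]$ to obtain $E'=B[\eps]\otimes_{T,\phi}E$. This algebra is free over $B[\eps]$ and reduces to $M_n(B)$ modulo $\eps$. Matrix units lift along a nilpotent ideal, so there is an isomorphism of $B[\eps]$-algebras $E'\cong M_n(B[\eps])$ which is the identity modulo $\eps$. The composite $R\to E\to E'$ then has the form $\pi_n+\eps\eta_g$, where $\eta_g:R\to M_n(B)$ is a derivation. In a matrix algebra, $n\,\tr(e)$ is the trace of left multiplication by $e$, and the latter commutes with base change. Hence the trace of $\pi_n(a)+\eps\eta_g(a)$ is $\phi(\Tr_na)$, that is, $\tr\,\eta_g(a)=\xi(\Tr_na)$.

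\emph{Gluing.} By local uniqueness, $\eta_g-\eta_{g'}=[C_{gg'},\pi_n(-)]$ on overlaps, where $(C_{gg'})$ is a \v Cech cocycle with values in the free $P$-module $\mathfrak{sl}_n\otimes\cO_n$. By \eqref{hart} it is a coboundary. After correcting the $\eta_g$ by inner derivations, they agree on overlaps, and by \eqref{hart} again they define $\eta:R\to M_n(\cO_n)$. Finally, replace each $\eta(z)$, $z\in X$, by its invariant component of weight $w+1$. For a word $a$, this replaces $\tr\,\eta(a)$ by its invariant component of weight $w+\mathrm{length}(a)$, which is still $\xi(\Tr_na)$. This proves (i).
\end{proof}

\subsubsection{Normalizing derivations}
For a word $q$, let $a\mapsto aq^{-1}$ be the linear operator on $R$ which deletes a final $q$ from the words ending in $q$ and kills all other words. Define $q^{-1}a$ in the same way. Let $L(a)=y\,(y^{-1}a)$ be the projection onto the words beginning with $y$. For a derivation $\delta$ of $R$ put
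\[
\lambda(\delta)=(1-L)\bigl(\delta(y)y^{-1}\bigr)+L\bigl(\delta(x)x^{-1}\bigr),\qquad
\delta^\circ=\delta-\ad\,\lambda(\delta).
\]
The derivations $\delta$ and $\delta^\circ$ induce the same operator on $R_\n$, and if $\delta$ has weight $w$, so does $\delta^\circ$.

For $c\in\bar R$ we have $[c,y]y^{-1}=c-y(cy^{-1})$ and $[c,x]x^{-1}=c-x(cx^{-1})$. Hence
\begin{equation}\label{lam}
\lambda(\ad\,c)=c .
\end{equation}
In particular, if $\delta$ agrees with an inner derivation on $\{x,y,z\}$, then $\delta^\circ z=0$. The next lemma is a version of this fact modulo polynomial identities. It matters that the loss in matrix size does not depend on the weight of $\delta$.

\begin{lemma}\label{normal}
Let $n\ge2$, and let $Y\subset X$ contain $x$ and $y$. If $\Tr_{n+2}(\delta a)=0$ for all $a\in k\langle Y\rangle$, then $\delta^\circ(Y)\subset J_n$. In particular, a derivation acting by zero on $R_\n$ is inner.
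\end{lemma}

For ungraded free algebras, statements like the last one occur in \cite{AKKN}.

\begin{proof}
Let $\cJ_n$ be the kernel of $\pi_n$ on $\cS\otimes R$. These ideals decrease with $n$. Extend the operators above $\cS$-linearly, so that \eqref{lam} holds for $c\in\cS\otimes\bar R$.

We claim that, for $t\in\{x,y\}$, the operators $a\mapsto at^{-1}$ and $a\mapsto t^{-1}a$ map $\cJ_{n+1}$ into $\cJ_n$. Let $v$ be a column of new variables of degree $|t|$. Specialize the generic matrices of size $n+1$ by
\[
t\mapsto\begin{pmatrix}\pi_n(t)&v\\0&0\end{pmatrix},\qquad
z\mapsto\begin{pmatrix}\pi_n(z)&0\\0&0\end{pmatrix}\quad(z\ne t).
\]
This takes $\Tr_{n+1}f$ to $\Tr_nf$ for $f\in\cS$. The upper right block of the image of $a\in\cS\otimes R$ is $\pi_n(at^{-1})v$. So $a\in\cJ_{n+1}$ implies $at^{-1}\in\cJ_n$. For $t^{-1}a$, use a row of new variables in the lower left block. This proves the claim.

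By Lemmas~\ref{lift}(ii) and~\ref{fft}(ii), there is $c\in\cS\otimes R$ with $\delta z-[c,z]\in\cJ_{n+2}$ for all $z\in Y$. Since $\cS\otimes1$ is central, we may take $c\in\cS\otimes\bar R$. Each term in the formula for $\lambda$ deletes at most two letters. The claim and \eqref{lam} therefore give $\lambda(\delta)-c\in\cJ_n$. Thus $\delta^\circ z\in\cJ_n\cap R=J_n$ for $z\in Y$. The last assertion follows because $\bigcap_nJ_n=0$.
\end{proof}

\subsubsection{Test words}\label{st}
Let $s\neq t$ be generators of any parity, and let $r\ge0$. Put
\[
q_i=s\,t^{\,r+1+i}\,s\quad(i=1,2,3),\qquad u=q_1q_2q_3 .
\]

\begin{lemma}\label{test}
Let $Y\subset X$ contain $s$ and $t$. Let $\delta$ be a derivation of $R$ of weight $w\ge1$ such that, for $z\in Y$, every word in $\delta z$ contains $t$ at most $r$ times. If $\delta$ kills the classes in $R_\n$ of $u$ and of $uz$ for all $z\in Y$, then $\delta$ agrees on $Y$ with an inner derivation.
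\end{lemma}

\begin{proof}
Let $z\in Y\cup\{1\}$. Let $m$ be a word of length $w+\mathrm{length}(z)$ containing $t$ at most $r+1$ times. The cyclic word $\omega=q_2q_3mq_1$ has exactly three maximal runs of $t$ of length greater than $r+1$. Each $q_i$ therefore occurs in it exactly once. In particular, $\omega$ is aperiodic and is a basis element of $R_\n$. By hypothesis,
\[
\delta(q_2)\,q_3zq_1\pm q_2\,\delta(q_3zq_1)=0\quad\text{in }R_\n .
\]
The first summand does not involve $\omega$, because in $\omega$ the word between $q_3$ and $q_1$ is $m$, and $m\ne z$. The coefficient of $\omega$ in $q_2\,\delta(q_3zq_1)$ is the coefficient of $q_3mq_1$ in $\delta(q_3zq_1)\in R$. So the latter coefficient is zero.

Any word of the form $q_3mq_1$ occurring in $\delta(q_3zq_1)$ has $m$ of the kind just considered. Hence $q_3^{-1}\delta(q_3zq_1)q_1^{-1}=0$. Put
\[
\nu=(-1)^{|\delta||q_3|}q_3^{-1}\delta(q_3),\qquad \mu=\delta(q_1)q_1^{-1}.
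\]
The words in $\delta(q_i)$ are longer than $q_i$, so the Leibniz rule turns our equation into
\[
\nu z+\delta z+(-1)^{|\delta||z|}z\mu=0 .
\]
For $z=1$ this gives $\nu=-\mu$. Thus $\delta z=[\mu,z]$ for all $z\in Y$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{key}}
We may assume that all $n\in N$ are at least $4$. Let $D_w:R_\n\to R_\n$ and $\xi_{n,w}$ be the components of weight $w$ of $D$ and $\xi_n$. Each $\xi_{n,w}$ is a derivation, and $\xi_{n,w}\Tr_n=\Tr_nD_w$. For $w<-1$, Lemma~\ref{lift}(i) gives $\xi_{n,w}=0$, so $D_w=0$. Fix $w\ge-1$.

{\bf Step 1.} \emph{For $n\in N$, the map $D_w$ agrees in weights $2,\dots,n-w$ with the operator induced by a derivation $\delta^{(n)}$ of $R$ of weight $w$ and degree $|D|$.}

Lift $\xi_{n,w}$ to $\eta$ by Lemma~\ref{lift}(i). By Lemma~\ref{fft}(ii) we can write
\[
\eta(z)=\sum_f\Tr_n(f)\,\pi_n(\vartheta_fz)\qquad(z\in X),
\]
where $f$ runs over a monomial basis of $\cS$, the sum is finite for each $z$, and each term has the degree and weight of $\eta(z)$. Extend the $\vartheta_f$ to derivations of $R$. They have weight $\ge-1$, and the formula then holds on all of $R$.

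Let $\alpha\in R_\n$ have weight between $2$ and $n-w$. Then $D_w\alpha$ and all $\vartheta_f\alpha$ lie in $\bar R_\n$. Taking traces and using Lemma~\ref{fft}(i), we get $D_w\alpha=\sum_ff\cdot\vartheta_f\alpha$ in $\cS$. The part of this identity that is linear in $\bar R_\n$ reads $D_w\alpha=\vartheta_1\alpha$. Take $\delta^{(n)}=\vartheta_1$.

{\bf Step 2.} \emph{The map $D_w$ is induced by a derivation $\delta_w$ of $R$ of weight $w$ and degree $|D|$.}

There is a number $M$, depending only on $w$, such that a derivation of weight $w$ which kills $R_\n$ in weights $2,\dots,M$ is inner. For $w\ge1$, use Lemma~\ref{test} with $s=y$, $t=x$, $r=w+1$ and $Y=X$. For $w\le0$, the map $a\mapsto ax$ from the elements of weight $\le1$ to $R_\n$ is injective. Testing on $x^2$ and then on the words $zx$ shows that the derivation is zero.

It follows that, for all large $n\in N$, the derivations $\delta^{(n)}$ induce the same operator on $R_\n$. Let $\delta_w$ be one of them. Then $D_w=\delta_w$ in all weights $\ge2$. By Lemma~\ref{lift}(iii), $\xi_{n,w}=(\delta_w)_*$ on $\cI_n$ for every $n\in N$. Hence $D_w=\delta_w$ on all of $R_\n$.

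{\bf Step 3.} \emph{For each $z\in X$, the series $\sum_w\delta_w^\circ z$ belongs to $\hR$.}

Put $Y=\{x,y,z\}$ and fix $n\in N$. By Lemma~\ref{fft}(iii), the subalgebra generated by $\Tr_n(k\langle Y\rangle)$ is generated by the traces of finitely many words. Their images under $\xi_n$ have finitely many weight components. So $\xi_{n,w}$ kills this subalgebra for all large $w$. For such $w$, Lemma~\ref{normal} gives $\delta_w^\circ z\in J_{n-2}$. Since $N$ is infinite, the series lies in $\hR$. The derivation $\delta=\sum_w\delta_w^\circ:R\to\hR$ induces $D$.

{\bf Step 4.} \emph{Under the further hypotheses, each of these series is finite.}

If $D$ raises weight by a bounded amount, take $\delta_w=0$ for large $w$. Otherwise, let $t$ be a generator of positive degree and choose $s\in\{x,y\}$ different from $t$. Fix $z$ and put $Y=\{x,y,t,z\}$. All the $\delta_w$ have the same degree, and all generators have degree $\ge0$. Hence there is a bound $r$, \emph{independent of $w$}, on the number of letters $t$ in the words of $\delta_w(Y)$. Lemma~\ref{test} then provides one finite set of test words for all $w\ge1$. Since $D(R_\n)\subset R_\n$, these words are killed by $D_w$ for all large $w$. For such $w$, the derivation $\delta_w$ agrees on $Y$ with an inner derivation, so $\delta_w^\circ z=0$ by \eqref{lam}. \qed

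\subsubsection{Proof of Theorem~\ref{dg}}\label{pf}
Let $\mathfrak g$ be $R_\n$ or $\hR_\n$, with a DG Lie bracket whose adjoint operators are induced by derivations $R\to\hR$. Then $\bL(\mathfrak g)$ is a DG Poisson algebra, and $\Tr_n:\bL(\mathfrak g)\to\cI_n$ is surjective. If $\delta$ induces $[\alpha,-]$, then \eqref{ind} and the Leibniz rule give $\Tr_n\{\alpha,F\}=\delta_*\Tr_nF$ for all $F\in\bL(\mathfrak g)$. The kernel of $\Tr_n$ is therefore a Poisson ideal, and $\cI_n$ inherits a bracket satisfying \eqref{main}. These brackets form an additive family, as one checks on the generators $\Tr_n\alpha$.

Conversely, take an additive family. For $\alpha,\beta\in\hR_\n$ the sequence $\{\Tr_n\alpha,\Tr_n\beta\}$ is additive. By Lemma~\ref{prim}, there is a unique $[\alpha,\beta]\in\hR_\n$ satisfying \eqref{main}. This is a DG Lie bracket, since the axioms can be tested by applying all the $\Tr_n$. Apply Proposition~\ref{key} to $D=[\alpha,-]$ and $\xi_n=\{\Tr_n\alpha,-\}$. We get a derivation $\delta:R\to\hR$ with $\delta_*=\xi_n$ on each $\cI_n$. By \eqref{ind}, it induces $[\alpha,-]$ on all of $\hR_\n$. Each side of \eqref{main} determines the other, so the two constructions are mutually inverse. This proves $(a)$.

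In $(b)$, the operation is a DG Lie bracket, because infinitely many of the $\Tr_n$ suffice to test the axioms. By Proposition~\ref{key}, its adjoint operators are induced by derivations $R\to\hR$. The first paragraph gives an additive family, and $(a)$ gives the unique extension. The last assertion is the second part of Proposition~\ref{key}. \qed

\subsubsection{Proof of Theorem~\ref{intro}}
By Theorems~\ref{old} and~\ref{dg}, it remains to consider a resolution $R$ with at most one even generator. Since $\dim A\ge2$, there is exactly one, say $x$. It has degree $0$ and is not a scalar in $A$.

Suppose that $R$ has odd generators, and let $\theta$ be one of least degree $e$. Then $d\theta\in k[x]$, so $[x,\theta]$ is a cycle, hence a boundary. There are no generators of degree $e+1$, so $R_{e+1}$ is zero if $e>1$ and equals $R_1R_1$ if $e=1$. Thus $[x,\theta]\in IR_e+R_eI$, where $I=dR_1$. But $R_e/(IR_e+R_eI)$ is the free $A$-bimodule on the generators of degree $e$. We get $x\otimes1=1\otimes x$ in $A\otimes A$, a contradiction.

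Hence $R=A=k[x]$, and only $(a)$ is at issue. Here $\hR=\hR_\n=\cI_1=k[x]$, which has no nonzero Poisson bracket, and the direct sum map $\cI_n\to\cI_1^{\otimes n}$ is injective. So both sets in $(a)$ consist of the zero structure. \qed

\subsection{The categorical form}
Call an additive family \emph{bounded} if, for all $\alpha,\beta\in R_\n$, the weights occurring in $\{\Tr_n\alpha,\Tr_n\beta\}$ are bounded independently of $n$. Let $\mathcal F$ be the class of almost free DG algebras having at least two even generators and a generator of positive degree. By adjoining acyclic pairs of generators, every non-negatively graded DG algebra can be resolved by a member of $\mathcal F$.

\begin{corollary}\label{cart}
The category of NC Poisson algebras with underlying DG algebra in $\mathcal F$ is isomorphic to the following category. Its objects are the algebras $R\in\mathcal F$ equipped with a bounded additive family. Its morphisms are the DG algebra maps $f$ for which every $f_V^{\GL}$ is Poisson.
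\end{corollary}

\begin{proof}
An additive family is bounded exactly when the corresponding bracket on $\hR_\n$ preserves $R_\n$. So Theorem~\ref{dg} matches the objects. The traces generate the algebras $\cI_n$ and are jointly injective on $R_\n$. Hence $f_\n$ is a Lie map if and only if all the $f_V^{\GL}$ are Poisson.
\end{proof}

The last argument applies equally to maps $R\to R'\otimes\Omega$, where $\Omega$ is the de Rham algebra of the line. The isomorphism therefore respects the P-homotopies of \cite{BCER}.

\section{Additive families of $P_\infty$-structures}\label{S4}

\subsection{Definitions}
Fix a shift of degree, possibly zero. As in \cite[Section~4.1]{BCER}, an \emph{NC $P_\infty$-structure} on $R$ is an $L_\infty$-structure $(l_r)$ on the shifted complex $R_\n$, with $l_1=d$, such that every $l_r(\alpha_1,\dots,\alpha_{r-1},-)$ is induced by a derivation of $R$. Using $\hR_\n$ and derivations $R\to\hR$ gives the complete version. A $P_\infty$-structure on a commutative DG algebra is such an $L_\infty$-structure whose operations are multiderivations. On a tensor product, $l_r$ is the multiderivation which restricts to the given operations on the two factors and vanishes on lists of arguments drawn from both. A family is additive if the maps $\Delta$ commute with all the $l_r$. Shifted Poisson brackets are the case $l_r=0$ for $r>2$.

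\subsection{The main result}

\begin{theorem}\label{pinf}
For every shift, Theorem~\ref{dg} holds for Poisson structures and for $P_\infty$-structures, with \eqref{main} replaced by
\[
l_r(\Tr_n\alpha_1,\dots,\Tr_n\alpha_r)=\Tr_n\,l_r(\alpha_1,\dots,\alpha_r)
\]
and with $l_r(\alpha_1,\dots,\alpha_{r-1},-)$ in place of $[\alpha,-]$.
\end{theorem}

\begin{proof}
We treat each $r$ separately. Extend $l_r$ from $\mathfrak g$ to a multiderivation of $\bL(\mathfrak g)$. As in Section~\ref{pf}, the operator $l_r(\alpha_1,\dots,\alpha_{r-1},-)$ preserves $\ker\Tr_n$ when the $\alpha_i$ lie in $\mathfrak g$. By the Leibniz rule this holds for all $\alpha_i\in\bL(\mathfrak g)$. By graded symmetry, $l_r$ descends to $\cI_n$, and additivity is checked on traces.

Conversely, an additive family of multiderivations takes additive sequences to an additive sequence. By Lemma~\ref{prim} it defines an operation on $\hR_\n$. Proposition~\ref{key} allows maps of any degree, so it applies to $l_r(\alpha_1,\dots,\alpha_{r-1},-)$, both here and in the setting of part $(b)$.

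Finally, the left-hand sides of the $L_\infty$-identities on $\cI_n$ are multiderivations, so they vanish if and only if they vanish on traces. The identities therefore hold on $\mathfrak g$ if and only if they hold on infinitely many, or equivalently on all, of the $\cI_n$.
\end{proof}

\subsection{Remark}\label{odd}
Some hypothesis on the generators is needed in Theorem~\ref{pinf}. Let $R=k\langle\theta\rangle$ with $|\theta|=1$ and $d=0$, and put $p_j=\Tr_n\theta^{2j+1}$. It is classical that $\cI_n=(\bigwedge\mathfrak{gl}_n^*)^{\GL}$ is the exterior algebra on $p_0,\dots,p_{n-1}$, and that $p_j=0$ for $j\ge n$. Hence $\{p_i,p_j\}=(j-i)p_{i+j}$ defines an additive family of Poisson brackets of degree $-1$.

This family is not induced by a complete NC Poisson structure, even after a change of model. Let $q:R'\to R$ be a quasi-isomorphism with $R'$ almost free, and choose $i:R\to R'$ with $qi=1$. Suppose that a structure on $R'$ induces the family on homology, and let $\delta:R'\to\widehat{R'}$ induce $[i\theta,-]$. Since $\hR=R$, the composite $\hat q\delta i$ is a derivation of $R$ of degree $0$. It sends $\theta$ to $c\theta$ for some $c\in k$. Then $\{p_0,p_j\}=(2j+1)c\,p_j$, which cannot hold for both $j=0$ and $j=1$. For this shift, therefore, the theorem becomes false if the system of algebras $\cI_n$ is given only up to quasi-isomorphism.

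\section{Examples and counterexamples}\label{S5}

\subsection{The completion is necessary}\label{excomp}
Let $R=A=k\langle x,y,u,v\rangle$, and let $h,h'$ lie in the completion of $k\langle u,v\rangle$. Put $\{x_{ij},y_{kl}\}=\pi_n(h)_{kj}\pi_n(h')_{il}$, and let all other pairs of generators of $\cO_n$ commute. This is Van den Bergh's formula \cite{vdB} for the double bracket $h\otimes h'$. The coefficients are Poisson central, so the Jacobi identity holds. On traces we obtain \eqref{main} with
\begin{equation}\label{hh}
[\alpha,\beta]=h\,(\partial_x\alpha)\,h'\,(\partial_y\beta)-h\,(\partial_x\beta)\,h'\,(\partial_y\alpha),
\end{equation}
where $\partial_x,\partial_y$ are the cyclic derivatives. The brackets therefore restrict to an additive family on the algebras $\cI_n$.

Take $h'=1$ and $h=\sum_{m\ge1}\mathrm{St}_{2m}(uv,uv^2,\dots,uv^{2m})$, where $\mathrm{St}_{2m}$ is the standard polynomial. This is an infinite series, and it lies in the completion by the Amitsur--Levitzki theorem (compare the examples in \cite{KV}). Then $[x^2,y]=2hx$ does not lie in $A_\n$. So this family of Poisson brackets on the varieties $\Rep_V(A)/\!/\GL(V)$ comes from no $H_0$-Poisson structure and from no derived Poisson structure.

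\subsection{Proof of Theorem~\ref{neg}$(a)$}
Let $R=k\langle a_i,b_j,\theta_{ij}\rangle$, where $i,j\in\{1,2\}$, $|\theta_{ij}|=1$ and $d\theta_{ij}=a_ib_j$. Call the subwords $a_ib_j$ and $\theta_{ij}$ \emph{blocks}. Blocks cannot overlap, and replacing $\theta_{ij}$ by $a_ib_j$ creates no further blocks. Hence $R$ is a direct sum of tensor products of the acyclic complexes $\theta_{ij}\mapsto a_ib_j$, with one factor for each block. The same holds for $R_\n$, up to coinvariants of finite cyclic groups. In both cases the homology is spanned by the words without blocks. Thus $R$ resolves $A$, and $\rH_\bullet(R_\n)$ is spanned by the cyclic words in the $a_i$ alone and those in the $b_j$ alone.

Denote the generic matrices by the same letters as the generators. For $e\in M_n(k)$, define derivations of $\cO_n$ of degree $0$ by
\[
P_e:\ a_2\mapsto ea_1,\ \ \theta_{2j}\mapsto e\theta_{1j};\qquad
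Q_e:\ b_2\mapsto b_1e,\ \ \theta_{i2}\mapsto\theta_{i1}e,
\]
all other generators going to zero. These derivations commute with $d$ and with one another. With $e_{kl}$ the matrix units,
\[
\{f,g\}=\sum_{k,l}\bigl(P_{e_{kl}}f\cdot Q_{e_{lk}}g-Q_{e_{lk}}f\cdot P_{e_{kl}}g\bigr)
\]
is therefore a DG Poisson bracket on $\cO_n$. For $\alpha\in R_\n$, rotating $e$ to the front gives $P_e\Tr_n\alpha=\tr(e\,\pi_n(\alpha'))$ and $Q_e\Tr_n\alpha=\tr(e\,\pi_n(\alpha''))$, with $\alpha',\alpha''\in R$ independent of $n$. So \eqref{main} holds with $[\alpha,\beta]=\alpha'\beta''-\alpha''\beta'$. By Theorem~\ref{dg}$(b)$, this is an NC Poisson structure.

If $\alpha$ is a word in the $a_i$, then $\alpha''=0$ and $\alpha'$ is a combination of nonempty words in the $a_i$. If $\beta$ is a word in the $b_j$, then $\beta'=0$ and $\beta''$ is a combination of nonempty words in the $b_j$. Two words of the same kind thus have zero bracket, while $[\alpha,\beta]=\alpha'\beta''$ is a boundary. The bracket on cyclic homology is zero.

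Now let $a_1^*$ be the adjugate of $a_1$, and put
\[
\zeta=\tr(a_2a_1^*\theta_{12})-\det(a_1)\,\tr(\theta_{22})\in\cI_n .
\]
Since $a_1^*a_1=\det(a_1)$, this is a cycle. We have
\[
\{\tr\,a_2,\zeta\}=\tr(a_2a_1^*\theta_{11}a_1)-\det(a_1)\,\tr(\theta_{21}a_1).
\]
The substitution $a_1=1$, $a_2=b_1=b_2=0$ kills all boundaries and takes this element to $-\tr\,\theta_{21}\ne0$. So the bracket on $\rH_\bullet(A,k^n)^{\GL}$ is nonzero for every $n\ge1$. Both it and the zero bracket satisfy \eqref{main} on homology. \qed

\subsection{Proof of Theorem~\ref{neg}$(b)$}
Let $A=\Pi*B$, where
\[
\Pi=k\langle x_1,y_1,x_2,y_2\rangle/([x_1,y_1]+[x_2,y_2]),\qquad B=k[z]/(z^2).
\]
The algebra $\Pi$ is resolved by adjoining one generator $\theta$ of degree $1$ whose differential is the relation. The minimal resolution of $B$ has generators $z,z_1,z_2,\dots$ with $|z_i|=i$ and a quadratic differential, with $dz_1=z^2$ and $dz_2=[z,z_1]$. Let $R$ be the free product of these two resolutions. The classes of $\theta$ and $z_2$ in $R_\n$ are cycles. Let $\tau_n$ and $\sigma_n$ be the homology classes of their traces. Since the differential is quadratic, $\sigma_n\neq0$.

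By \cite[Theorem~1.1]{CB2}, the map $M_n^4\to\mathfrak{sl}_n$ given by $[x_1,y_1]+[x_2,y_2]$ is flat if $1+n^2\ge\sum_i(1+n_i^2)$ for every decomposition $n=\sum_i n_i$ into positive integers. This inequality holds for all $n$. Hence $\rH_\bullet(\Pi,k^n)=k[\Rep_n\Pi]\otimes\bL(\tau_n)$, and
\[
\rH_\bullet(A,k^n)^{\GL}=C_n\otimes\bL(\tau_n),\qquad C_n=\bigl(k[\Rep_n\Pi]\otimes\rH_\bullet(B,k^n)\bigr)^{\GL}.
\]
The subalgebra $C_n$ consists of the classes of invariant cycles not involving $\theta$. So $\sigma_n\in C_n$ and $\Delta(C_{n+n'})\subset C_n\otimes C_{n'}$. Declare $C_n$ to be Poisson central and put $\{\tau_n,\tau_n\}=\sigma_n$. This is an additive family of graded Poisson brackets.

For $\alpha\in\rH_\bullet(R_\n)$, write $\Tr_n\alpha=c_n+c_n'\tau_n$ with $c_n,c_n'\in C_n$. Additivity gives $c_n'\otimes1=\Delta c'_{n+n'}=1\otimes c'_{n'}$. Thus $c_n'$ is a scalar $\chi(\alpha)$ independent of $n$. The formula $[\alpha,\beta]=\chi(\alpha)\chi(\beta)z_2$ defines a graded Lie bracket on cyclic homology which satisfies \eqref{main}.

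Now take an NC Poisson structure on any almost free resolution $R'$ of $A$. Let $\alpha\in R'_\n$ be a cycle of degree $1$, and let $\delta$ induce $[\alpha,-]$. Then $[d,\delta]$ acts by zero on $R'_\n$, so by Lemma~\ref{normal} it equals $\ad\,c$ for some $c\in R'_0$. Since $[d,\delta]$ maps $R'_0$ to boundaries, the image of $c$ in $A$ is central. The centre of the free product $A$ is $k$, so $c$ is a scalar plus a boundary $de$. Then $\delta-\ad\,e$ is a cycle of degree $1$ in $\Der(R')$. This complex is quasi-isomorphic to $\Der(R',A)$, which vanishes in positive degrees. Hence $\delta-\ad\,e$ is a boundary, and $[\alpha,-]$ is zero on homology. Every NC Poisson structure therefore gives $\{\tau_n,\tau_n\}=0$. \qed

\subsection{Remarks on the homotopy theory of NC Poisson algebras}
Let $\mathtt{NCPoiss}_k$ be the category of DG algebras with an NC Poisson structure. In \cite[Section~3.3]{BCER} it is expected that this category has a model structure. It is also expected there that the stable representation functor induces an equivalence
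\begin{equation}\label{conj}
\mathtt{Ho}^*(\mathtt{NCPoiss}_k)\longrightarrow\mathtt{Ho}\bigl(\mathtt{DGA}_k\times^h_{\mathtt{CDGA}_k}\mathtt{Poiss}_k\bigr).
\end{equation}

\begin{proposition}
The category $\mathtt{NCPoiss}_k$ does not have binary coproducts, so it has no model structure. The functor \eqref{conj} is not essentially surjective.
\end{proposition}

\begin{proof}
Suppose that $k[x]$ and $k[y]$, with zero brackets, have a coproduct $C$. Give $B=k\langle x,y,u,v\rangle$ the NC Poisson structure \eqref{hh} with $h=u$ and $h'=v$. The two inclusions induce a morphism $C\to B$. The Poisson automorphism $u\mapsto2u$, $v\mapsto v/2$ fixes both inclusions. So $C$ maps into the subalgebra $B'$ spanned by the words with equally many letters $u$ and $v$.

Let $\gamma\in B'_\n$ be the image of the Lie bracket of $x^2$ and $y^2$ in $C_\n$. Since adjoint operators are induced by derivations of $C$, the class $\gamma$ is represented both by $py$ and by $qx$, for some $p,q\in B'$. Let $\varphi$ be the sum of the coefficients of $uxvy$ and $yuxv$, and let $\psi$ be the sum of the coefficients of $xvyu$ and $vyux$. Both functionals are traces on $B'$: inside $B'$, the first two words factor only into $uxv$ and $y$, and the last two only into $vyu$ and $x$. Hence $\varphi(\gamma)=\varphi(qx)=0$ and $\psi(\gamma)=\psi(py)=0$. But $\gamma$ maps to $4uxvy$ in $B_\n$, so $\varphi(\gamma)+\psi(\gamma)=4$. This is a contradiction.

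For the second assertion, the stable algebra of $k[x]$ is $k[p_1,p_2,\dots]$, where $p_i=\Tr\,x^i$. Put $\{p_1,p_2\}=p_3$ and let all other pairs of generators commute. This gives an object of the target of \eqref{conj}. Let $R$ be any cofibrant model of $k[x]$ with an NC Poisson structure. By Theorem~\ref{old} for $V=k$, the trace identifies the Lie algebra $\rH_\bullet(R_\n)$ with a Poisson algebra structure on $k[x]$, which must be zero. The homology of the stable algebra is generated by these classes, so its bracket is zero too. Our object is therefore not in the essential image.
\end{proof}

\begin{thebibliography}{AKKN}

\bibitem[AKKN]{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. \textbf{326} (2018), 1--53.

\bibitem[Ar]{Ar} M.~Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra \textbf{11} (1969), 532--563.

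\bibitem[BCER]{BCER} Yu.~Berest, X.~Chen, F.~Eshmatov and A.~Ramadoss, \emph{Noncommutative Poisson structures, derived representation schemes and Calabi--Yau algebras}, Contemp. Math. \textbf{583} (2012), 219--246; arXiv:1202.2717.

\bibitem[BKR]{BKR} Yu.~Berest, G.~Khachatryan and A.~Ramadoss, \emph{Derived representation schemes and cyclic homology}, Adv. Math. \textbf{245} (2013), 625--689.

\bibitem[BR]{BR} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul duality}, J. Reine Angew. Math. \textbf{715} (2016), 143--187.

\bibitem[CB1]{CB} W.~Crawley-Boevey, \emph{Poisson structures on moduli spaces of representations}, J. Algebra \textbf{325} (2011), 205--215.

\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[GS]{GS} V.~Ginzburg and T.~Schedler, \emph{Differential operators and BV structures in noncommutative geometry}, Selecta Math. \textbf{16} (2010), 673--730.

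\bibitem[KV]{KV} D.~S.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, Math. Surveys Monogr. \textbf{199}, Amer. Math. Soc., 2014; arXiv:1212.6345.

\bibitem[P]{P} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Pr]{Pr} J.~P.~Pridham, \emph{Shifted bisymplectic and double Poisson structures on non-commutative derived prestacks}, arXiv:2008.11698.

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR-Izv. \textbf{8} (1974), 727--760.

\bibitem[S1]{S1} N.~Safonkin, \emph{What is a double star-product?}, preprint, 2025.

\bibitem[S2]{S2} N.~Safonkin, \emph{Coupled double Poisson brackets}, arXiv:2605.17696.

\bibitem[Sch]{Sch} G.~W.~Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES \textbf{51} (1980), 37--135; \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 253--305.

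\bibitem[VdB]{vdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\bibitem[Y]{Y} W.-K.~Yeung, \emph{Pre-Calabi--Yau structures and moduli of representations}, arXiv:1802.05398.

\end{thebibliography}

\end{document}
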